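\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumitem,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fqm}{\mathbb{F}_{q^m}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bG}{\boldsymbol{G}}
\newcommand{\bT}{\boldsymbol{T}}
\newcommand{\GLRS}{\bG^{\mathsf{(LRS)}}}

\title{A Short Proof of the Existence of Linearized Reed--Solomon Codes with Support-Constrained Generator Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu, Wei, Wachter-Zeh and Schwartz proved that every zero pattern allowed in a generator matrix of an $[n,k]$ MDS code is realized by a linearized Reed--Solomon code over $\Fqm$ with block lengths $n_1,\dots,n_\ell$, provided that $q\ge \ell+1$ and $m\ge\max\{k-1+\log_q k,n_1,\dots,n_\ell\}$. Their proof rests on a three-parameter induction with a case analysis. We prove the same theorem, with the same field size, and replace that induction by one substitution and one dimension count. No form of the GM--MDS theorem is used. The argument also gives the GM--MRD theorem of Guo, Xing, Yuan and Zhang for kernel patterns without the hypothesis $q\ge k-1$.
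\end{abstract}

\section{Introduction}

When encoding is shared among nodes that each see only part of the message, the generator matrix must vanish in prescribed positions. One would like to meet such constraints over a small field and with no loss in minimum distance. Let $1\le k\le n$ and $Z_1,\dots,Z_k\subseteq[n]=\{1,\dots,n\}$. The \emph{support constraint} on a $k\times n$ generator matrix $\bG$ is
\begin{equation}\label{eq:zeros}
  G_{ij}=0\qquad\text{for all } i\in[k],\ j\in Z_i .
\end{equation}
Put $Z_\Omega=\bigcap_{i\in\Omega}Z_i$. In an MDS code, the words that vanish on $Z_\Omega$ form a space of dimension $\max\{k-|Z_\Omega|,0\}$. An MDS code can therefore satisfy \eqref{eq:zeros} only if
\begin{equation}\label{eq:condition}
  |Z_\Omega|+|\Omega|\le k\qquad\text{for all nonempty }\Omega\subseteq[k].
\end{equation}
The converse over small fields was conjectured by Dau, Song and Yuen \cite{DSY}. It is known in both the Hamming metric and the rank metric.

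\begin{theorem}[GM--MDS theorem; Lovett \cite{Lovett}, Yildiz and Hassibi \cite{YH}]\label{thm:MDS}
If \eqref{eq:condition} holds and $q\ge n+k-1$, then some $[n,k]$ Reed--Solomon code over $\Fq$ has a generator matrix satisfying \eqref{eq:zeros}.
\end{theorem}

\begin{theorem}[Yildiz and Hassibi \cite{YHGab}]\label{thm:MRD}
If \eqref{eq:condition} holds and $m\ge\max\{n,k-1+\log_qk\}$, then some $[n,k]$ Gabidulin code over $\Fqm$ has a generator matrix satisfying \eqref{eq:zeros}.
\end{theorem}

Liu, Wei, Wachter-Zeh and Schwartz \cite[Theorem 4]{LWWS} extended Theorem~\ref{thm:MRD} to linearized Reed--Solomon (LRS) codes, which are optimal in the sum-rank metric, and applied the result to multi-source network coding. Their theorem is the subject of this paper. Theorems~\ref{thm:MDS} and~\ref{thm:MRD} are not used below.

\subsection{Related Work on Support-Constrained Generator Matrices}

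The hard step in all these results is to show that a certain determinant is a nonzero polynomial in the evaluation points. In \cite{Lovett,YH,YHGab,LWWS}, this statement is first generalized to polynomials with repeated roots, and the generalization is proved by induction. The closest precedents for our work are \cite{YHGab} and \cite{LWWS}. Their inductive step either splits the family along a subset for which an inequality is tight, or removes a factor $X$, or sets a variable to zero. In \cite{LWWS} this takes ten subcases, supported by six properties of skew polynomials with multivariate coefficients.

The nonvanishing can also be quoted from a more general theorem of Brakensiek, Dhar and Gopi \cite{BDG}, which covers all polynomial codes, LRS codes included. Similarly, Gabidulin codes in characteristic zero are treated in \cite{YRH} by a reduction to the GM--MDS theorem. In such derivations the difficulty remains inside the quoted result.

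\subsection{Related Work in the Rank Metric}

Guo, Xing, Yuan and Zhang \cite{GXYZ} replaced the sets $Z_i$ by subspaces of $\Fq^n$, called kernel patterns, and proved a GM--MRD theorem for Gabidulin codes with symbolic evaluation points. Following their erratum of July 2026, that theorem assumes $q\ge k-1$. Zullo \cite{Zullo} obtained a version for random puncturings of arbitrary MRD codes. His proof avoids linearized polynomials, but needs $q\ge k$ and a much larger extension degree. For arbitrary $q$, Yuan and Zhu \cite{YZ} proved the list-decoding consequence of the GM--MRD theorem up to an additive loss in the radius.

\subsection{Our Contribution}

We prove the theorem of \cite{LWWS} in its whole range, namely $q\ge\ell+1$ and $m\ge\max\{k-1+\log_qk,n_1,\dots,n_\ell\}$. The nonvanishing is proved directly. It needs no strengthened statement, no case analysis and no divisibility theory of skew polynomials.

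The idea is that a dependency among the prescribed rows is a polynomial identity in the evaluation points $\bx$. It therefore stays true when $\bx$ is replaced by $\bx+\varepsilon\bx^{q^a}$. A single coefficient in $\varepsilon$ then shows that a certain linear map is surjective. The dependency lies in the kernel of this map, and comparing dimensions gives exactly the negation of \eqref{eq:condition}.

The reduction to a determinant and the degree count follow \cite{DSY,YHGab,LWWS}; we prove them again for completeness. Perturbing a generic dependency is a classical device, familiar from Terracini's lemma. Our linear map resembles the intersection matrices of \cite{ST}, and sums of Frobenius shifts are standard in the study of Gabidulin codes \cite{Overbeck}. To our knowledge, Lemma~\ref{lem:key} and its use for support constraints are new.

Section~\ref{sec:prelim} collects the elementary facts that we need. Section~\ref{sec:codes} reduces the theorem to Claim~\ref{claim}, and Section~\ref{sec:proof} proves the claim. The Appendix is not needed for the theorem. It shows that the same argument yields the general independence statement \cite[Theorems 7 and 8]{LWWS}, as well as the GM--MRD theorem of \cite{GXYZ} for every $q$.

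\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

Throughout, $q$ is a prime power and $x_1,x_2,\dots$ are indeterminates over $\Fq$. Powers of a vector are taken coordinatewise, so $\bx^{q^t}=(x_1^{q^t},\dots,x_n^{q^t})$. We write $N_t(y)=y^{(q^t-1)/(q-1)}$, with $N_0=1$. Thus
\begin{equation}\label{eq:norm}
  x^{q^t}=x\,N_t(x^{q-1}).
\end{equation}

\subsection{Linearized Polynomials}

We use two textbook facts.

\begin{lemma}[Moore determinant {\cite[Section 1.3]{Goss}}]\label{lem:Moore}
Let $y_1,\dots,y_r$ lie in a field containing $\Fq$. Then $\Delta(y_1,\dots,y_r)=\det\bigl(y_j^{q^t}\bigr)_{0\le t<r,\,j\in[r]}$ is nonzero if and only if $y_1,\dots,y_r$ are linearly independent over $\Fq$.
\end{lemma}

\begin{lemma}[{\cite[Lemma 2.1]{Alon}}]\label{lem:grid}
A nonzero polynomial over $\Fqm$ of degree less than $q^m$ in each variable is nonzero at some point with coordinates in $\Fqm$.
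\end{lemma}

A polynomial of the form $\sum_tc_tX^{q^t}$ is called \emph{linearized}. For a finite index set $Z$, let
\[
  L_Z(X)=\prod_{v\in\operatorname{span}_{\Fq}\{x_j\,:\,j\in Z\}}(X-v).
\]
This polynomial is monic of degree $q^{|Z|}$, and $L_Z(x_j)=0$ for $j\in Z$.

\begin{lemma}\label{lem:L}
The polynomial $L_Z$ is linearized. Its coefficients are polynomials over $\Fq$ in the powers $x_j^{q-1}$, and they have degree at most $(q-1)q^{|Z|-1}$ in each $x_j$.
\end{lemma}
\begin{proof}
We have $L_\varnothing=X$. If $L_Z$ is linearized and $j\notin Z$, then
\[
  L_{Z\cup\{j\}}(X)=\prod_{\lambda\in\Fq}\bigl(L_Z(X)-\lambda L_Z(x_j)\bigr)=L_Z(X)^q-L_Z(x_j)^{q-1}L_Z(X)
\]
is linearized too. Multiplying $x_j$ by a generator of $\Fq^*$ only permutes the factors $X-v$, so every exponent of $x_j$ in $L_Z$ is divisible by $q-1$. Finally, at most $(q-1)q^{|Z|-1}$ of the factors involve $x_j$.
\end{proof}

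\subsection{Linearized Reed--Solomon Codes}

Split $[n]$ into consecutive blocks $B_1,\dots,B_\ell$ of sizes $n_1,\dots,n_\ell$, and let $l(j)$ be the index of the block containing $j$. Two elements of $\Fqm^*$ are \emph{conjugate} if their ratio is a $(q-1)$-th power in $\Fqm^*$. There are $q-1$ conjugacy classes.

\begin{definition}\label{def:LRS}
Let $a_1,\dots,a_\ell\in\Fqm^*$ be pairwise nonconjugate. Let $\beta_1,\dots,\beta_n\in\Fqm$ be linearly independent over $\Fq$ within each block, and put $\alpha_j=a_{l(j)}\beta_j^{q-1}$. The $[n,k]$ \emph{LRS code} with these data is the row space of
\[
  \GLRS=\bigl(\beta_jN_t(\alpha_j)\bigr)_{0\le t<k,\ j\in[n]}.
\]
\end{definition}

This is the generator matrix used in \cite{LWWS}. The code has dimension $k$ and minimum sum-rank distance $n-k+1$ \cite{MP}. In particular it is MDS, so \eqref{eq:condition} is necessary for LRS codes.

\section{LRS Codes with Support Constraints}\label{sec:codes}

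Assume \eqref{eq:condition}. Then $|Z_i|\le k-1$ for every $i$. Enlarge each $Z_i$ to size exactly $k-1$ by adding new indices $n+1,\dots,n'$, each of which is put into one set only. Intersections of two or more sets do not change, so \eqref{eq:condition} still holds. The new indices serve as auxiliary variables and are not coordinates of the code.

By Lemma~\ref{lem:L}, there is a $k\times k$ matrix $\bT=(T_{it})_{i\in[k],\,0\le t<k}$ over $\Fq[y_1,\dots,y_{n'}]$ such that
\[
  L_{Z_i}(X)=\sum_{t=0}^{k-1}T_{it}(x_1^{q-1},\dots,x_{n'}^{q-1})\,X^{q^t}.
\]
Its last column consists of ones. Divide the equation $L_{Z_i}(x_j)=0$ by $x_j$ and use \eqref{eq:norm}. Since $x_1^{q-1},\dots,x_{n'}^{q-1}$ are algebraically independent, we obtain the polynomial identities
\begin{equation}\label{eq:roots}
  \sum_{t=0}^{k-1}T_{it}(y_1,\dots,y_{n'})\,N_t(y_j)=0\qquad (i\in[k],\ j\in Z_i).
\end{equation}
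Thus $\bT$ produces the required zeros, and it remains to make it invertible.

\begin{claim}\label{claim}
If the sets $Z_1,\dots,Z_k\subseteq[n']$ have size $k-1$ and satisfy \eqref{eq:condition}, then $L_{Z_1},\dots,L_{Z_k}$ are linearly independent over $\Fq(x_1,\dots,x_{n'})$. Equivalently, $\det\bT$ is a nonzero polynomial.
\end{claim}

The claim is proved in Section~\ref{sec:proof}. We first deduce the theorem from it.

\begin{theorem}[{\cite[Theorem 4]{LWWS}}]\label{thm:main}
Let $n=n_1+\dots+n_\ell\ge k$, and let $Z_1,\dots,Z_k\subseteq[n]$ satisfy \eqref{eq:condition}. Suppose that
\[
  q\ge\ell+1\qquad\text{and}\qquad m\ge\max\{k-1+\log_qk,\ n_1,\dots,n_\ell\}.
\]
Then some $[n,k]$ LRS code over $\Fqm$ with block lengths $n_1,\dots,n_\ell$ has a generator matrix satisfying \eqref{eq:zeros}.
\end{theorem}
\begin{proof}
Since $\ell\le q-1$, we can fix pairwise nonconjugate $a_1,\dots,a_\ell\in\Fqm^*$. Put $l(j)=1$ for $j>n$, and consider
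\[
  P=\det\bT\bigl(a_{l(1)}x_1^{q-1},\dots,a_{l(n')}x_{n'}^{q-1}\bigr)\cdot\prod_{l=1}^{\ell}\Delta\bigl((x_j)_{j\in B_l}\bigr)\ \in\ \Fqm[x_1,\dots,x_{n'}].
\]
The substitution $y_j\mapsto a_{l(j)}x_j^{q-1}$ sends distinct monomials to nonzero multiples of distinct monomials. Hence $P\ne0$ by Claim~\ref{claim} and Lemma~\ref{lem:Moore}.

The last column of $\bT$ is constant, and Lemma~\ref{lem:L} bounds the degrees in the other $k-1$ columns. Each $x_j$ occurs in at most one Moore determinant, where it has degree at most $q^{n_l-1}\le q^{m-1}$. Since $kq^{k-2}\le q^{m-1}$, we get
\[
  \deg_{x_j}P\le(k-1)(q-1)q^{k-2}+q^{m-1}<(q-1)q^{m-1}+q^{m-1}=q^m .
\]
By Lemma~\ref{lem:grid}, there are $\beta_1,\dots,\beta_{n'}\in\Fqm$ with $P(\beta_1,\dots,\beta_{n'})\ne0$. Put $\alpha_j=a_{l(j)}\beta_j^{q-1}$. By Lemma~\ref{lem:Moore}, the elements $\beta_1,\dots,\beta_n$ define an LRS code. The matrix $\bT(\alpha_1,\dots,\alpha_{n'})$ is invertible, so
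\[
  \bG=\bT(\alpha_1,\dots,\alpha_{n'})\,\GLRS
\]
generates this code. By \eqref{eq:roots}, it satisfies \eqref{eq:zeros}.
\end{proof}

\begin{remark}
The case $\ell=1$, $a_1=1$ is Theorem~\ref{thm:MRD}. The subcode theorem \cite[Theorem 5]{LWWS} follows from Theorem~\ref{thm:main} as in that paper, by appending empty sets to $Z_1,\dots,Z_k$.
\end{remark}

\section{Proof of Claim 1}\label{sec:proof}

\subsection{Problem Setup}

The blocks and the extension degree play no further role. We write $n$ for $n'$, and put $R=\Fq[x_1,\dots,x_n]$ and $K=\Fq(x_1,\dots,x_n)$.

Suppose that the $L_{Z_i}$ are linearly dependent over $K$. Let $\Omega\subseteq[k]$ index a minimal dependent subfamily, and let $s=|\Omega|$. Clearing denominators, we find nonzero $\lambda_i\in R$ with $\sum_{i\in\Omega}\lambda_iL_{Z_i}=0$. Write
\[
  \lambda_iL_{Z_i}(X)=\sum_{t=0}^{k-1}u_{t,i}X^{q^t},\qquad \bu_t=(u_{t,i})_{i\in\Omega}\in R^\Omega .
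\]
Define
\[
  U=\Bigl\{\bu\in K^\Omega:\sum_{i\in\Omega}u_i=0\Bigr\},\qquad E=\{(i,j):i\in\Omega,\ j\in Z_i\}.
\]
Then $\dim U=s-1$ and $|E|=s(k-1)$. For $\bu\in K^\Omega$ and $\bv\in K^n$, consider the bilinear product
\[
  \bu*\bv=(u_iv_j)_{(i,j)\in E}\in K^E .
\]
Let $W$ be the $K$-span of all $\bu*\bv$ with $\bu\in U$ and $\bv\in K^n$. We record three properties.

\begin{enumerate}[label=\textbf{P\arabic*},ref=P\arabic*]
\item\label{P1} \emph{The vectors $\bu_0,\dots,\bu_{k-1}$ span $U$.}

They lie in $U$ because $\sum_i\lambda_iL_{Z_i}=0$. By the minimality of $\Omega$, the matrix $(u_{t,i})$ has rank $s-1=\dim U$.

\item\label{P2} \emph{We have $\sum_{t=0}^{k-1}\bu_t*\bx^{q^t}=0$.}

The $(i,j)$ coordinate of this sum is $\lambda_iL_{Z_i}(x_j)$, which vanishes because $j\in Z_i$.

\item\label{P3} \emph{We have $\dim W=s(k-1)-|Z_\Omega|$.}

Let $\boldsymbol{e}_1,\dots,\boldsymbol{e}_n$ be the unit vectors. The spaces $U*\boldsymbol{e}_j$ have disjoint supports, so $W$ is their direct sum. The $j$-th summand is the projection of $U$ to the coordinates $\{i\in\Omega:j\in Z_i\}$. If $j\notin Z_\Omega$, some coordinate is omitted and the projection is surjective. If $j\in Z_\Omega$, the image has codimension one. Hence $\dim W=|E|-|Z_\Omega|$.
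\end{enumerate}

\subsection{Main Result}

For $d\ge1$, let
\[
  W_d=U*\bx+U*\bx^q+\dots+U*\bx^{q^{d-1}}\subseteq W .
\]

\begin{lemma}\label{lem:key}
We have $W_k=W$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:Moore}, the vectors $\bx,\bx^q,\dots,\bx^{q^{n-1}}$ form a basis of $K^n$, so $W_d=W$ for $d\ge n$. It therefore suffices to prove that $W_{d+1}=W_d$ for every $d\ge k$. By \ref{P1}, this amounts to
\begin{equation}\label{eq:goal}
  \bu_t*\bx^{q^d}\in W_d\qquad\text{for }0\le t<k\le d .
\end{equation}

Fix such $t$ and $d$, and let $\varepsilon$ be a new indeterminate. Each coordinate of \ref{P2} is an identity in $R$, so it remains true after the substitution
\[
  \bx\ \longmapsto\ \bx+\varepsilon\,\bx^{q^{d-t}} .
\]
This substitution turns $\bx^{q^r}$ into $\bx^{q^r}+\varepsilon^{q^r}\bx^{q^{d-t+r}}$. It turns $\bu_r$ into a finite sum $\sum_{h\ge0}\varepsilon^h\bu_r^{(h)}$, where $\bu_r^{(h)}\in R^\Omega$ and $\bu_r^{(0)}=\bu_r$. Every $\bu_r^{(h)}$ lies in $U$, since the coordinates of $\bu_r$ still add up to zero after the substitution. Thus \ref{P2} becomes
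\[
  \sum_{r=0}^{k-1}\Bigl(\sum_{h\ge0}\varepsilon^h\bu_r^{(h)}\Bigr)*\Bigl(\bx^{q^r}+\varepsilon^{q^r}\bx^{q^{d-t+r}}\Bigr)=0 .
\]
Taking the coefficient of $\varepsilon^{q^t}$ gives
\begin{equation}\label{eq:coefficient}
  \bu_t*\bx^{q^d}+\sum_{r=0}^{t-1}\bu_r^{(q^t-q^r)}*\bx^{q^{d-t+r}}+\sum_{r=0}^{k-1}\bu_r^{(q^t)}*\bx^{q^r}=0 .
\end{equation}
In the first sum $d-t+r<d$, and in the second $r<k\le d$. Both sums therefore lie in $W_d$, which proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim}]
The $K$-linear map
\[
  U^k\to W,\qquad(\bw_0,\dots,\bw_{k-1})\mapsto\sum_{t=0}^{k-1}\bw_t*\bx^{q^t},
\]
is surjective by Lemma~\ref{lem:key}. By \ref{P2}, its kernel contains the nonzero element $(\bu_0,\dots,\bu_{k-1})$. Hence, by \ref{P3},
\[
  k(s-1)>s(k-1)-|Z_\Omega| .
\]
This says that $|Z_\Omega|+|\Omega|>k$, contrary to \eqref{eq:condition}.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

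\section{Conclusion and Outlook}

The existence of support-constrained LRS codes follows from the single identity \eqref{eq:coefficient} and a dimension count. The proof also locates the obstruction: every minimal dependent family of rows itself violates \eqref{eq:condition}.

The substitution works because the Frobenius map is additive. We do not know an analogue for ordinary polynomials, so the argument does not reprove Theorem~\ref{thm:MDS}. It would be interesting to find one.

\appendix[Repeated Roots and Kernel Patterns]

We keep $R$ and $K$ as in Section~\ref{sec:proof}. Let $V\subseteq\Fq^n$ be a subspace, and let $\tau\ge0$ be an integer with $\tau+\dim V\le k-1$. Define
\[
  F(V,\tau)=\Bigl\{f=\sum_{t=\tau}^{k-1}c_tX^{q^t}\ :\ c_t\in K,\ \ f(\bx\cdot\bv)=0\text{ for all }\bv\in V\Bigr\}.
\]
Applying Lemma~\ref{lem:Moore} to the elements $(\bx\cdot\bv)^{q^\tau}$, with $\bv$ running through a basis of $V$, shows that $\dim_KF(V,\tau)=k-\tau-\dim V$. For a family of such pairs $(V_i,\tau_i)$, write $V_\Omega=\bigcap_{i\in\Omega}V_i$ and $\tau_\Omega=\min_{i\in\Omega}\tau_i$.

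\begin{theorem}\label{thm:general}
The sum of finitely many spaces $F_i=F(V_i,\tau_i)$ is direct if and only if, for every nonempty set $\Omega$ of indices,
\begin{equation}\label{eq:general}
  \sum_{i\in\Omega}(k-\tau_i-\dim V_i)\le k-\tau_\Omega-\dim V_\Omega .
\end{equation}
\end{theorem}
\begin{proof}
The condition is necessary because $F_i\subseteq F(V_\Omega,\tau_\Omega)$ for $i\in\Omega$.

Conversely, suppose that the sum is not direct. Choose a relation $\sum_{i\in\Omega}f_i=0$ with $0\ne f_i\in F_i\cap R[X]$ and with $\Omega\neq\varnothing$ minimal. Define $U$ and $\bu_t$ as in Section~\ref{sec:proof}, with $f_i$ in place of $\lambda_iL_{Z_i}$. Then \ref{P1} holds by minimality.

Let $\bA_i$ be a matrix over $\Fq$ whose columns form a basis of $V_i$. Redefine the product as $\bu*\bv=(u_i\,\bv\bA_i)_{i\in\Omega}$, and let $W$ again be the span of $U*K^n$. Property \ref{P2} holds because $(\bx\bA_i)^{q^t}=\bx^{q^t}\bA_i$. A tuple of column vectors $(\boldsymbol{c}_i)_{i\in\Omega}$ annihilates $W$ exactly when $\sum_iu_i\bA_i\boldsymbol{c}_i=0$ for all $\bu\in U$, that is, when all the vectors $\bA_i\boldsymbol{c}_i$ are equal. The annihilator is thus isomorphic to $\bigcap_{i\in\Omega}(V_i\otimes K)=V_\Omega\otimes K$, and
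\[
  \dim W=\sum_{i\in\Omega}\dim V_i-\dim V_\Omega .
\]

Put $U_t=\{\bu\in U:u_i=0\text{ whenever }\tau_i>t\}$. These spaces increase with $t$ and equal $U$ for $t\ge k-1$. Moreover, $\bu_t\in U_t$. Redefine $W_d=\sum_{r<d}U_r*\bx^{q^r}$. The product $*$ and the equations of $U_r$ have coefficients in $\Fq$, so the substitution does not affect them. Hence \eqref{eq:coefficient} holds, now with $\bu_r^{(h)}\in U_r\subseteq U_{d-t+r}$. As before, it gives $W_{d+1}=W_d$ for all $d\ge k$. So $W_k$ contains $U*\bx^{q^d}$ for $k\le d<k+n$. These $n$ vectors $\bx^{q^d}$ form a basis of $K^n$ by Lemma~\ref{lem:Moore}, and therefore $W_k=W$.

The map $\bigoplus_{t<k}U_t\to W$, $(\bw_t)\mapsto\sum_t\bw_t*\bx^{q^t}$, is thus surjective, and it has a nonzero kernel by \ref{P2}. We have $\dim U_t=|\{i\in\Omega:\tau_i\le t\}|-1$ for $t\ge\tau_\Omega$, and $U_t=0$ otherwise. Consequently
\[
  \sum_{i\in\Omega}\dim V_i-\dim V_\Omega<\sum_{t=0}^{k-1}\dim U_t=\sum_{i\in\Omega}(k-\tau_i)-(k-\tau_\Omega),
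\]
so \eqref{eq:general} fails for $\Omega$.
\end{proof}

\begin{remark}
For coordinate subspaces, Theorem~\ref{thm:general} is \cite[Theorem 8]{LWWS}, the matrix form of \cite[Theorem 7]{LWWS}. There the $\beta_j$ are indeterminates. Choose $\gamma_j\in\overline{\mathbb{F}}_q$ with $\gamma_j^{q-1}=a_{l(j)}$, and put $x_j=\gamma_j\beta_j$. These elements are algebraically independent. Identify the skew polynomial $\sum_tc_tX^t$ with $\sum_tc_tX^{q^t}$. By \eqref{eq:norm}, the minimal skew polynomial of $\{\alpha_j:j\in Z_i\}$ becomes $L_{Z_i}$. The $i$-th block of rows of the matrix in \cite[Theorem 8]{LWWS} then lists the coefficients of $L_{Z_i}^{q^h}$ for $\tau_i\le h<k-|Z_i|$, and these polynomials form a basis of $F_i$.
\end{remark}

For general subspaces we obtain the GM--MRD theorem for symbolic Gabidulin codes, which the corrected version of \cite{GXYZ} proves for $q\ge k-1$.

\begin{corollary}
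Let $q$ be any prime power. Let $V_1,\dots,V_k\subseteq\Fq^n$ be subspaces with $\dim V_\Omega+|\Omega|\le k$ for all nonempty $\Omega\subseteq[k]$. Then there are $K$-linearly independent polynomials $f_1,\dots,f_k$ with $f_i\in F(V_i,0)$.
\end{corollary}
\begin{proof}
Enlarge each $V_i$ to dimension $k-1$ by adding unit vectors in new coordinates, each used for one $i$ only. Intersections of two or more subspaces do not change, so \eqref{eq:general} holds with all $\tau_i=0$. After clearing denominators, Theorem~\ref{thm:general} gives polynomials $f_i$ over $K[x_{n+1},\dots,x_{n'}]$ that have the required roots and whose coefficient matrix has nonzero determinant. Since $K$ is infinite, the new variables can be given values in $K$ at which this determinant is nonzero. The original root conditions are preserved.
\end{proof}

\end{document}
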